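\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{THM}{Theorem}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ft}{\widetilde{\mathcal F}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\tor}{\mathfrak t}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title[Algebraic separatrices in arbitrary codimension]{Algebraic separatrices for log canonical foliations of arbitrary codimension on projective spaces}
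\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A foliation by surfaces on $\PP^n$ which is log canonical along the closure of a non-empty and non-degenerate Kupka set has an invariant algebraic hypersurface, an algebraic leaf, and a complete system of elementary first integrals. So does every foliation having such a linear section of the same degree. In contrast, non-dicritical foliations of codimension two may have no invariant hypersurface. The main tool is a maximum principle for the weights of transverse symmetries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A very general foliation by curves of large degree on $\PP^n$ has no proper invariant subvariety of positive dimension \cite{CP}. When the leaves have dimension at least two, integrability is expected to force the existence of algebraic solutions. In codimension one this expectation is a conjecture of Brunella.

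\begin{conjecture}\label{Conj:Brunella}
If a codimension one foliation on $\PP^n$, $n\ge 3$, has no invariant algebraic hypersurface, then it contains a codimension two foliation with algebraic leaves.
\end{conjecture}

Pereira \cite{Per} proved that non-dicritical codimension one foliations on $\PP^n$, $n\ge4$, have invariant algebraic hypersurfaces. His proof starts from the local separatrices of Camacho--Sad, Cano--Cerveau and Cano--Mattei. We study the same question in arbitrary codimension, where local invariant hypersurfaces need not exist, even at non-degenerate singularities.

\subsection{Invariant hypersurfaces and algebraic leaves}
Let $\F$ be a foliation of codimension $q$, locally defined by a $q$-form $\omega$. A \emph{Kupka point} is a zero of $\omega$ which is not a zero of $d\omega$. Near such a point, $\F$ is the pull-back under a submersion of a vector field on $(\CC^{q+1},0)$, its \emph{transversal type}. The point is \emph{non-degenerate} if this vector field has invertible linear part.

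\begin{dfn}\label{D:tame}
A foliation by surfaces on $\PP^{q+2}$, $q\ge1$, is \emph{tame} if the closure of its Kupka set has a connected component $K$ such that the Kupka points of $K$ are non-degenerate and the foliation is log canonical at every point of $K$. A codimension $q$ foliation on $\PP^n$, $n>q+2$, is \emph{tame} if its restriction to some linear $\PP^{q+2}$ is a tame foliation by surfaces of the same degree.
\end{dfn}

Nothing is required away from $K$, and resonant or dicritical transversal types are allowed. A log canonical foliation by surfaces is tame as soon as its singular scheme has dimension at most one and is reduced outside a finite set, see Proposition \ref{P:reduced}.

\begin{THM}\label{THM:Algebraic}
A tame foliation of degree $d$ and codimension $q$ on $\PP^n$ has an invariant algebraic hypersurface of degree at most $d+q$. It also has an algebraic leaf.
\end{THM}

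Log canonicity cannot be omitted. The cone over a very general foliation by curves of large degree has non-degenerate Kupka points and is log canonical away from its vertex, but it satisfies neither conclusion. Nor does the theorem of \cite{Per} extend as stated. Here we call a foliation \emph{non-dicritical} if every exceptional divisor with center in its singular set is invariant.

\begin{THM}\label{THM:Example}
For every $n\ge4$ there is a non-dicritical codimension two foliation on $\PP^n$ which has no invariant algebraic hypersurface, and which is tangent to no algebraic curve through a general point.
\end{THM}

Thus the alternative of Conjecture \ref{Conj:Brunella} fails in codimension two, however large the dimension of the leaves.

\subsection{Elementary first integrals}
A stronger form of Conjecture \ref{Conj:Brunella}, proposed in \cite{CLLPT}, predicts a transverse projective structure. In this direction, it is shown in \cite{Per} that non-dicritical codimension one foliations on $\PP^n$, $n\ge4$, are logarithmic if no saddle-nodes appear in the resolution of a general plane section. Tame foliations can be integrated explicitly in every codimension.

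\begin{THM}\label{THM:Elementary}
A tame foliation of codimension $q$ on $\PP^n$ has $q$ functionally independent first integrals in the algebra generated by rational functions and by complex powers and logarithms of polynomials. If the transversal types along $K$ are formally equivalent to diagonal linear vector fields, then the foliation is defined by $q$ closed logarithmic $1$-forms.
\end{THM}

The closest earlier results concern compact Kupka components, that is, the case where all points of $K$ are Kupka points. In codimension one the foliation is then a rational fibration, see \cite{CL94,Bru} and the references therein. The same is proved in \cite{CCF} in higher codimension for certain linear transversal types. Some of the singularities which we allow on the boundary of the Kupka set were studied in \cite{CCGL,LN}, and logarithmic foliations of higher codimension in \cite{CL18}. For $q=1$ our results apply on $\PP^3$ and to dicritical foliations. They do not contain those of \cite{Per}, where the singularities need not be log canonical, and they do not settle Conjecture \ref{Conj:Brunella}.

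\subsection{Expanding symmetries}
Transverse symmetries are defined in \S\ref{S:sym}. Each of them induces a vector field on the transversal at a Kupka point, which commutes with the transversal type. Theorems \ref{THM:Algebraic} and \ref{THM:Elementary} rest on the following result.

\begin{THM}\label{THM:Expanding}
Let $\F$ be a tame foliation by surfaces. Then there are a transverse symmetry $a$ of $\F$ and an irreducible component $S$ of $K$ such that all eigenvalues of $a$ on the transversal to $S$ are real and positive.
\end{THM}

For compact Kupka components in codimension one, positivity of the normal bundle forces the transversal type itself to have this property \cite{GL}. When $K$ has non-Kupka points, a given component may carry no such symmetry. We find a suitable one by moving through $K$, much as in the simplex method.

\subsection{Structure of the paper}
Section \ref{S:local} describes the foliation at the non-Kupka points of $K$. Theorem \ref{THM:Expanding} is proved in Section \ref{S:max}. In Section \ref{S:proofs} we deduce Theorems \ref{THM:Algebraic} and \ref{THM:Elementary}, and construct the examples of Theorem \ref{THM:Example}.

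\section{The boundary of the Kupka set}\label{S:local}

A foliation $\F$ of degree $d$ and codimension $q$ on $\PP^n$ is defined by a polynomial $q$-form $\Omega$ on $\CC^{n+1}$, with zeros of codimension at least two, such that
\[
 i_R\Omega=0,\qquad i_Rd\Omega=k\Omega,\qquad k=d+q+1 .
\]
Here $R$ is the radial vector field. The form $d\Omega$ is closed and generically decomposable, and its zeros have codimension at least two. It defines a foliation $\Ft$ of codimension $q+1$ on $\CC^{n+1}$, for which it is a transverse volume form. The cone over $\F$ is generically spanned by $\Ft$ and $R$. Given an affine chart, we use coordinates $(p,t)$ on the cone, the chart being $\{t=1\}$. Then $\Omega=t^k\omega$.

Until \S\ref{S:higher} we assume that $n=q+2$.

\subsection{Kupka points}
In an affine chart write $\omega=i_v\vol$ and $d\omega=i_Z\vol$, where $v$ is a bivector field and $Z$ is a vector field. The latter is the rotational of \cite{LN}. Integrability gives $Z\wedge v=0$. Hence
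\[
 i_Z\omega=0,\qquad L_Z\omega=0,\qquad \operatorname{div}Z=0,\qquad L_Zv=0 .
\]
Where $Z\neq0$ the chart is transverse to $\Ft$, so $Z$ and $\Ft$ have the same local leaf spaces. On these spaces $R/k$ induces a vector field $\xi$ such that $\omega=i_\xi d\omega$. At a Kupka point $\xi$ is the transversal type, and its linear part has trace one.

The codimension one case of the argument below is close to \cite{MMQ}.

\begin{prop}\label{P:reduced}
If the singular scheme of $\F$ has dimension at most one and is reduced outside a finite set, then the Kupka set is non-empty and all its points are non-degenerate.
\end{prop}
\begin{proof}
At a Kupka point the singular scheme is the product of a disc with the zero scheme of $\xi$. This gives the second claim. Suppose that there is no Kupka point. Then, outside a finite set, the coefficients of $\Omega$ and of $d\Omega$ generate the same ideal. Blow up this ideal on a general hyperplane. On the resulting variety, of dimension $q+1$, the form $d\Omega$ defines a locally free quotient $Q$ of $\OO^{n+1}$ of rank $q+1$. Since $i_Rd\Omega=k\Omega$, the field $R$ gives a nowhere vanishing section of $Q(1)$. But $Q$ is globally generated, so $c_{q+1}(Q(1))\ge c_1(\OO(1))^{q+1}=1$.
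\end{proof}

From now on $\F$ is tame and $K$ is as in Definition \ref{D:tame}. The irreducible components of $K$ are curves, which we call \emph{Kupka curves}. If $S$ is one of them, the cone over its set $S^\circ$ of Kupka points is a leaf of $\Ft$. We denote by $M_S\simeq(\CC^{q+1},0)$ a transversal to this leaf. The \emph{holonomy of $S$} is the holonomy of this leaf. We fix an affine chart around each of the finitely many non-Kupka points of $K$. At these points $Z$ vanishes.

\subsection{Log canonical singularities}
Let $E$ be a prime divisor on a smooth birational model $Y$. The \emph{logarithmic order} of $v$ along $E$ is its order as a rational section of $\wedge^2T_Y(-\log E)$. It equals $-a(E,\F)-\epsilon(E)$, where $a(E,\F)$ is the discrepancy, and $\epsilon(E)$ is $0$ if $E$ is invariant and $1$ otherwise. Thus $\F$ is log canonical exactly when no logarithmic order is positive. The sign of the logarithmic order is unchanged by generically finite maps, since in codimension one these induce isomorphisms on logarithmic forms.

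\begin{lemma}\label{L:nonnil}
At a non-Kupka point $x\in K$, the linear part $DZ$ is not nilpotent.
\end{lemma}
\begin{proof}
Suppose that it is. Parametrize a branch of $K$ at $x$ by $(\tau^m,\gamma(\tau))$, and pull back by the algebraic map $(\tau,y)\mapsto(\tau^m,\gamma(\tau)+y)$. Then $v$ and $Z$ have poles at most along $\tau=0$. Grade by the degree in $y$, with $\partial_{y_i}$ of degree $-1$. The local structure at Kupka points gives
\[
 v=Z_0\wedge\xi_0+\text{terms of positive degree},
\]
where $Z_0$ is the degree zero part of $Z$ and $\xi_0$ is the linear part of the transversal type. Both act on the linear forms in $y$ with coefficients meromorphic in $\tau$, and they commute. The operator $\xi_0$ is linear over functions of $\tau$ and has constant eigenvalues.

Let $L$ be the lattice of linear forms given by the conormal bundle of the parametrized branch. As $DZ$ is nilpotent, $Z_0(\tau)=O(\tau^2)$ and $Z_0^{q+1}L\subset\tau L$. The lattice $L'=\sum_i\xi_0^iL$ is preserved by $Z_0$ and $\xi_0$, and $Z_0^{q+1}L'\subset\tau L'$. Choose a basis $y'_i$ of $L'$, with Laurent polynomial coefficients, adapted to the kernels of the powers of $Z_0$ on $L'/\tau L'$. Let $d_i$ be the least integer with $Z_0^{d_i}y_i'\in\tau L'$. Give $\tau$ the weight $q+2$ and $y'_i$ the weight $N-d_i$.

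For this monomial valuation $Z_0$ has positive logarithmic order and $\xi_0$ has non-negative logarithmic order. The remaining terms of $v$ have poles of bounded order in $\tau$, so they have positive logarithmic order when $N$ is large. The valuation is divisorial and centered at $x$. This contradicts log canonicity.
\end{proof}

Log canonicity will be used only through this lemma. Since $\operatorname{div}Z=0$, the matrix $DZ$ has at least two non-zero eigenvalues.

\subsection{Transverse symmetries}\label{S:sym}
A \emph{transverse symmetry} is a compatible collection $a$ of holomorphic vector fields on the local leaf spaces of $\Ft$, defined over the whole regular locus of $\Ft$, and commuting with $\xi$. By Hartogs' theorem, $a\mapsto i_ad\Omega$ identifies transverse symmetries with the homogeneous polynomial $q$-forms which are basic for $\Ft$ and have the same degree as $\Omega$. They therefore form a finite dimensional Lie algebra, with $\xi$ in its center. The divergence of $a$ with respect to $d\Omega$ is holomorphic and homogeneous of degree zero, so it is a constant $\tr(a)$. Note that $\tr(\xi)=1$.

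Fix a maximal abelian subalgebra $\h$. It contains $\xi$. For each Kupka curve $S$, it acts faithfully on $M_S$ and commutes with the holonomy. It fixes the origin, which is an isolated zero of $\xi$. The $q+1$ weights of $\h$ on $T_0M_S$, listed with multiplicity, are the \emph{weights of $S$}. Their sum is $\tr$, and none of them vanishes on $\xi$.

\subsection{Nodes and corners}
A non-Kupka point $x\in K$ is a \emph{node} if, in suitable coordinates $(s,g,y_1,\dots,y_q)$ at $x$, the field $Z$ is tangent to the fibers of $\pi=(sg,y)$. Each branch of $K$ at a node is then the $s$-axis or the $g$-axis, and $\pi$ identifies its transversal with $(\CC^{q+1},0)$. The other non-Kupka points of $K$ are called \emph{corners}. A \emph{lift} of a transverse symmetry $a$ is a germ of holomorphic vector field $b$ at $x$, in the affine chart, such that $i_bd\omega$ is the restriction of $i_ad\Omega$.

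\begin{lemma}\label{L:lift}
At a corner, every transverse symmetry has a lift.
\end{lemma}
\begin{proof}
Write the restriction of $i_ad\Omega$ as $i_w\vol$. Then $Z\wedge w=0$ and $L_Zw=0$. We assume that $w$ is not of the form $Z\wedge b$, and prove that $x$ is a node.

By the de Rham--Saito lemma \cite{Sai}, the zero scheme $W$ of $Z$ has codimension at most two. Since $DZ$ has rank at least two, $W=\{s=g=0\}$ is smooth of codimension two, and $Z=se_1+ge_2$ for some frame $e_1,\dots,e_n$. Along $W$ the two non-zero eigenvalues of $Z$ are opposite. From $Z\wedge w=0$ we get $w=Z\wedge b+h\,e_1\wedge e_2$, and $h\notin(s,g)$ by assumption. So, near a general point of $W$, the bivector $w$ defines a regular foliation by surfaces, transverse to $W$ and tangent to $Z$. On its leaves $Z$ preserves an area form, hence has a Morse first integral. It follows that the separatrices of $Z$ at a general point of $W$ have trivial holonomy.

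We conclude with the argument of Mattei and Moussu \cite{MM}. The separatrices depend holomorphically on the point of $W$. We may thus take coordinates in which, up to a unit,
\[
 Z=s\partial_s-g(1+A)\partial_g+sg\sum B_i\partial_{y_i},\qquad A|_W=0 .
\]
The holonomy on a transversal $\{s=s_0\}$ is the identity, by analytic continuation. Along a trajectory lying over a ray $s=e^\rho s_1$, $\rho\ge0$, we have $|g|\le e^{-\rho/2}|g_1|$ and $|dy/d\rho|\le C|g|$. Following trajectories up to $\{s=s_0\}$ therefore defines a bounded single valued map $(\pi_0,\dots,\pi_q)$ off $\{s=0\}$, which extends holomorphically. We have $\pi_i=y_i$ on $\{g=0\}$ for $i\ge1$, and $\pi_0$ is $s^mg$ times a unit. The equation $Z(\pi_0)=0$ gives $m=1$.
\end{proof}

Let $x$ be a corner. Lifts are unique modulo $\OO Z$, and they normalize $\OO Z$. Their flows preserve $K$ and the zero set of $Z$, so they vanish at $x$. Let $\h_x$ be the space of all lifts of elements of $\h$, modulo $\mathfrak m_xZ$. We have an exact sequence
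\[
 0\longrightarrow\CC Z\longrightarrow\h_x\longrightarrow\h\longrightarrow0,
\]
and we regard $\h^*$ as the subspace of $\h_x^*$ annihilating $Z$. The commutator of two linear parts is a multiple of $DZ$. It is nilpotent by Lie's theorem, hence zero. So $\h_x$ acts on the tangent space at $x$ by commuting operators. Its weights $\chi_1,\dots,\chi_n$ are the \emph{weights of $x$}.

\begin{prop}\label{P:corner}
Let $x$ be a corner.
\begin{enumerate}
\item Every branch of $K$ at $x$ is smooth and tangent to an eigenline, whose weight $\chi_i$ satisfies $\chi_i(Z)\ne0$. We call $i$ the index of the branch.
\item If $\chi_i(Z)\neq0$, then $i$ is the index of a branch of $K$, and no $\chi_j$ with $j\neq i$ is a multiple of $\chi_i$.
\item If $S$ has a branch of index $i$, then the isomorphism $\ker\chi_i\simeq\h$ identifies the weights of $S$ with the restrictions of the $\chi_j$, $j\ne i$.
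\end{enumerate}
\end{prop}
\begin{proof}
Let $\eta$ be a lift of $\xi$, so that $v=Z\wedge\eta$. Consider a branch of a Kupka curve $S$. Its tangent line is an eigenline, of weight $\chi_i$ say. If $b$ lifts $a\in\h$, then $b=hZ$ on the normalization of the branch, with $h$ meromorphic. The operator $L_b-hL_Z$ on the normal bundle is $\OO$-linear. Away from $x$ it is the linear part of $a$ on $M_S$, so its eigenvalues are constant.

Suppose that $\chi_i(Z)\ne0$. Then $h$ is holomorphic, and evaluation at $x$ shows that these eigenvalues are
\[
 \chi_j(b)-\frac{\chi_i(b)}{\chi_i(Z)}\chi_j(Z),\qquad j\neq i .
\]
This is (3). For $b=\eta$ they are non-zero. So no $\chi_j$, $j\ne i$, is a multiple of $\chi_i$, even after restriction to $\langle Z,\eta\rangle$. All weights on the Zariski tangent space of the branch are multiples of $\chi_i$. Hence the branch is smooth.

Now start from any $i$ with $\chi_i(Z)\neq0$. We use formal Jordan decompositions. The semisimple part $Z_s$ preserves $v$ and $Z$, so we may replace $\eta$ by its component of weight zero for $Z_s$. Then $\eta_s$ commutes with $Z_s$, and we may take both linear and diagonal. As $\eta_s$ normalizes $\widehat\OO Z$, the component $Z'$ of $Z$ of weight zero for $\eta_s$ generates $\widehat\OO Z$. Neither replacement changes linear parts. Let $l\ge1$ be the largest integer such that $l\chi_i$ is a weight of $\langle Z,\eta\rangle$. The corresponding coordinate subspace is invariant under $Z'$ and $\eta$, and both are linear on it. A common eigenline is a formal curve on which $v=0$ and $Z\not\equiv0$. It lies in a local component of $\sing(\F)$ on which $Z\not\equiv0$, so it is a branch of $K$. By the previous paragraph $l=1$ and the index of this branch is $i$. This proves (2).

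In particular, no weight vanishes on both $Z$ and $\eta$. If a branch had $\chi_i(Z)=0$, then $\chi_i(\eta)\neq0$, and $h=\eta/Z$ would have a pole. The eigenvalues of the holomorphic operator $h^{-1}L_\eta-L_Z$ would then tend to zero at $x$. So $DZ$ would be nilpotent, contrary to Lemma \ref{L:nonnil}. This proves (1).
\end{proof}

We record two consequences. Given a branch, every $a\in\h$ has a lift vanishing identically on it, because $Z$ has a simple zero on the branch. Also $\sum_j\chi_j=\tr$ on $\h_x$, since both sides agree on $Z$ and on $\ker\chi_i$.

\section{Existence of expanding symmetries}\label{S:max}

\subsection{An index formula}
Let $S$ be a Kupka curve with normalization $\nu\colon\widetilde S\to\PP^n$. Let $c(S)$ be the number of points of $\widetilde S$ lying over corners. In sums over these points we write $x$ for the corner and $i$ for the index of the branch. For a weight $\chi$ of $S$, we write $j\to\chi$ if $j\ne i$ and $\chi_j$ restricts to $\chi$. The following formula is of Camacho--Sad type.

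\begin{lemma}\label{L:index}
If $\chi$ is a weight of $S$ of multiplicity $m_\chi$, then
\begin{equation}\label{E:index}
 d_\chi:=m_\chi\,k\deg(S)\,\chi(\xi)+\sum_x\sum_{j\to\chi}\frac{\chi_j(Z)}{\chi_i(Z)}
\end{equation}
is a positive integer. Summing over the distinct weights, we have
\begin{equation}\label{E:total}
 k\deg(S)=c(S)+\sum_\chi d_\chi .
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $\nu$, modified at each node so that $d\pi$ identifies it there with a trivial bundle. The algebra $\h$ acts holomorphically on $N$; at a corner, it acts through lifts vanishing on the branch. Thus $N=\bigoplus N_\chi$. The ample bundle $\nu^*T_{\PP^n}$ maps generically onto $N_\chi$, so $\deg N_\chi>0$.

Differentials of first integrals of $\Ft$ give a flat generator of $\det N_\chi^*$ on the cone over $S^\circ$. It is well defined up to constant factors, and homogeneous of degree $m_\chi k\chi(\xi)$. It remains a generator at the nodes. At a corner it is killed by $L_Z$, so its order in a local coordinate on the branch is $-\sum_{j\to\chi}\chi_j(Z)/\chi_i(Z)$. The residue theorem gives $\deg N_\chi=d_\chi$. Formula \eqref{E:total} follows from $\tr(\xi)=1$ and $\sum_j\chi_j(Z)=0$.
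\end{proof}

\subsection{Real structures}
Let $p$ be a Kupka curve or a corner, and set $\h_p=\h$ in the first case. Let $\tor_p\subset\h_p$ be the real subspace on which all weights of $p$ are real. The next proof uses replicas in the sense of Chevalley.

\begin{prop}\label{P:real}
We have $\h_p=\tor_p+\sqrt{-1}\,\tor_p$.
\end{prop}
\begin{proof}
At a corner there are branches of two distinct indices $i,j$, and $\h_x=\ker\chi_i+\ker\chi_j$. So it suffices to treat a Kupka curve $S$.

Let $a\in\h$. Let $\bar a$ be the derivation of $\widehat\OO_{M_S}$ which, modulo each power of the maximal ideal, acts by $\bar\mu$ on the generalized eigenspace of $a$ with eigenvalue $\mu$. It commutes with $\h$ and with the holonomy of $S$. Hence $\Theta=i_{\bar a}d\Omega$ is a well defined formal basic form along the cone over $S^\circ$. It is homogeneous of the same degree as $\Omega$.

We claim that $\Theta$ extends formally along each branch of $S$ at a non-Kupka point. At a node, $\omega=\pi^*\omega_0$ for a form $\omega_0$ on $M_S$. So $\Theta$ is a combination of $t^k\pi^*i_{\bar a}d\omega_0$ and $t^{k-1}dt\wedge\pi^*i_{\bar a}\omega_0$, and the claim holds. At a corner, let $I$ be the ideal of the branch and let $b$ be a lift of $a$ vanishing on it. On each $I^m/I^{m+1}$ the field $b$ acts $\OO$-linearly, with constant eigenvalues. So its action on $\OO/I^m$ is annihilated by a polynomial with constant coefficients. The rule defining $\bar a$ then defines a derivation $\bar b$ of $\varprojlim\OO/I^m$. It agrees with $\bar a$ on first integrals of $Z$ at nearby Kupka points. Extending it to the cone by $\bar b(t)=0$, we get $\Theta=i_{\bar b}d\Omega$. This proves the claim.

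The partial derivatives of order $m$ of a coefficient of $\Theta$ thus define holomorphic sections of $\nu^*\OO(k-q-m)$ on $\widetilde S$. They vanish for $m>k-q$, so $\Theta$ is polynomial. Hence $\bar a$ is a transverse symmetry, and $\bar a\in\h$ by maximality. Its eigenvalues on $M_S$ are the conjugates of those of $a$. So $a+\bar a$ and $\sqrt{-1}(a-\bar a)$ belong to $\tor_S$.
\end{proof}

In particular, a set of weights of $p$ has the same rank over $\CC$ on $\h_p$ as over $\mathbb R$ on $\tor_p$.

\subsection{A maximum principle}
Consider pairs $(p,a)$ with $a\in\tor_p$. The weights of $p$ which vanish on $a$ are the \emph{null weights} of the pair. Define a convex piecewise linear function on $\tor_p$ by
\[
 \varphi_a(u)=\sum_{\chi(a)>0}\chi(u)+\sum_{\chi(a)=0}\max(\chi(u),0),
\]
where $\chi$ runs through the weights of $p$ with multiplicity.

Say that $(S,a)$ and $(x,b)$ are \emph{incident} if $b$ lifts $a$ and $S$ has a branch at $x$ whose index $i$ satisfies $\chi_i(b)=0$. A \emph{class} is a connected component of the incidence graph which contains a pair $(S,a)$. Classes are finite. For incident pairs, the span of the null weights of $(S,a)$ is the intersection of $\h^*$ with the span of the null weights of $(x,b)$. Hence all curves in a class have the same span of null weights. They also have the same number of null weights, which we call the \emph{nullity} of the class.

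\begin{thm}[Theorem \ref{THM:Expanding} of the Introduction]\label{T:expanding}
There are a Kupka curve $S$ and an element $a\in\h$ such that $\chi(a)>0$ for every weight $\chi$ of $S$.
\end{thm}
\begin{proof}
Call a class $\mathscr C$ \emph{admissible} if there is $\beta\in\h^*$ such that
\begin{equation}\label{E:adm}
 \re\beta(\xi)\ge1\qquad\text{and}\qquad \re\beta\le\varphi_{a}\ \text{ on }\tor_p\ \text{ for all }(p,a)\in\mathscr C .
\end{equation}
The class of any pair $(S,0)$ is admissible, with $\beta=\tr$. Take an admissible class $\mathscr C$ of minimal nullity, with $\beta$ as in \eqref{E:adm}.

\smallskip
\emph{The nullity is zero.} Suppose not. Let $\gamma$ be a null weight of a curve in $\mathscr C$, or its opposite, chosen so that $\re\gamma(\xi)\ge0$. It lies in the span of the null weights of every pair in $\mathscr C$.

For $(p,a)\in\mathscr C$, the non-negative function $\varphi_a-\re\beta$ is affine in the direction of the common kernel of the null weights. So it descends to the quotient of $\tor_p$ by this kernel, as does $\re\gamma$. There it is linear on the chambers of the arrangement defined by the null weights. Thus the inequalities $\re(\beta+\lambda\gamma)\le\varphi_a$ need only be checked on the finitely many rays of these arrangements. By Proposition \ref{P:real}, $\re\gamma$ takes positive values, so there is a largest $\lambda\ge0$ for which they all hold. Replace $\beta$ by $\beta+\lambda\gamma$. Then \eqref{E:adm} still holds, and for some $(p,a)\in\mathscr C$ there is $u\in\tor_p$, on a ray, such that
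\[
 \re\beta(u)=\varphi_a(u),\qquad \gamma(u)\neq0 .
\]

We can assume that $p$ is a curve. Indeed, let $p$ be a corner. The null weights vanishing on $u$ span a hyperplane in the span of all null weights, and $\gamma$ is not in this hyperplane. Now $\gamma(Z)=0$, while some null weight is non-zero on $Z$. So there is a null weight $\chi_j$ with $\chi_j(u)=0$ and $\chi_j(Z)\neq0$. By Proposition \ref{P:corner}, we may replace $p$ by a Kupka curve with a branch of index $j$.

So let $p=S$. Take $\varepsilon>0$ so small that $|\varepsilon\chi(u)|<|\chi(a)|$ for every weight $\chi$ of $S$ with $\chi(a)\ne0$. Let $\mathscr C'$ be the class of $(S,a+\varepsilon u)$. Its nullity is smaller than that of $\mathscr C$, since $\gamma(u)\ne0$. By induction along the incidence graph, every pair in $\mathscr C'$ has the form $(p,a_p+\varepsilon u_p)$, where
\begin{itemize}
\item $(p,a_p)\in\mathscr C$, and $u_p\in\tor_p$ has image $u$ in $\h$;
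\item the list of values $(\chi(a_p),\chi(u_p))$ is the same as for $S$, with an extra entry $(0,0)$ if $p$ is a corner.
\end{itemize}
Hence $\re\beta(u_p)=\varphi_{a_p}(u_p)$. For $u'\in\tor_p$ and small $\delta>0$ we have
\[
 \re\beta(u_p+\delta u')\le\varphi_{a_p}(u_p+\delta u')=\varphi_{a_p}(u_p)+\delta\,\varphi_{a_p+\varepsilon u_p}(u').
\]
So $\re\beta\le\varphi_{a_p+\varepsilon u_p}$, and $\mathscr C'$ is admissible. This contradicts minimality.

\smallskip
\emph{There is no negative weight.} Let $(S,a)\in\mathscr C$. For each branch of $S$ at a corner, let $(x,b)$ be the corresponding incident pair, and choose $\zeta_x\in\tor_x$ with $\chi_i(\zeta_x)=1$. Let $e\in\h$ be $k\deg(S)\,\xi$ minus the sum of the images of the $\zeta_x$. Formula \eqref{E:index} becomes
\[
 d_\chi=m_\chi\chi(e)+\sum_x\sum_{j\to\chi}\chi_j(\zeta_x).
\]
In particular $e\in\tor_S$. The only null weight of $(x,b)$ is $\chi_i$. Therefore \eqref{E:adm} gives
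\[
 k\deg(S)\le\re\beta(e)+\sum_x\re\beta(\zeta_x)\le\varphi_a(e)+\sum_x\varphi_b(\zeta_x)=c(S)+\sum_{\chi(a)>0}d_\chi ,
\]
the last sum being over distinct weights. Since all $d_\chi$ are positive, comparison with \eqref{E:total} shows that $\chi(a)>0$ for every $\chi$.
\end{proof}

\section{Algebraic separatrices and first integrals}\label{S:proofs}

\subsection{Continuation of first integrals}
In place of the theorem of Rossi used in \cite{Per}, we use B\u adescu's strengthening of the Fulton--Hansen theorem \cite{Bad}.

\begin{thm}\label{T:Badescu}
Let $X$ be an irreducible projective variety and $f\colon X\to\PP^n\times\PP^n$ a morphism with $\dim f(X)>n$. Then every formal rational function on $X$ along the preimage of the diagonal is rational.
\end{thm}

Let $\nu\colon C\to\PP^n$ be a non-constant map from a smooth projective curve, and take $X=C\times\PP^n$. The preimage of the diagonal is the graph of $\nu$. It follows that a germ of meromorphic function on $\PP^n$ which has a single valued meromorphic continuation along $\nu$ is rational.

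\begin{lemma}\label{L:cont}
Let $W$ be a finite dimensional $R$-invariant space of germs of holomorphic functions at a point of the cone over $\nu(C)$. Assume that, over the complement of a finite subset of $C$, the space $W$ can be continued along the cone and returns to itself along loops. Assume also that near each excluded point it has a basis, written as a row vector, of the form
\begin{equation}\label{E:Nilsson}
 h(p)\,s(p)^A\,t^E ,
\end{equation}
where $h$ and $s$ are holomorphic, $s\circ\nu\not\equiv0$, and $A,E$ are commuting constant matrices. Then there is a hypersurface $D\subset\PP^n$, possibly empty, such that $W$ can be continued along all paths outside the cone over $D$ and returns to itself along loops. The smallest such $D$ meets $\nu$ only at excluded points, and near these it lies in $\{s=0\}$.
\end{lemma}
\begin{proof}
Let $Y$ be a basis of $W$. Choose partial derivatives $\partial^\alpha Y$, including $Y$ itself, which are the rows of a generically invertible matrix $\Phi$. The matrices $(\partial\Phi/\partial z_l)\Phi^{-1}$ do not depend on the basis. Their entries are homogeneous and continue meromorphically along $\nu$ without monodromy. So they are rational, and $W$ consists of the first components of the solutions of an integrable linear system with rational coefficients. Let $D$ be the union of the polar hypersurfaces at whose general point some element of $W$ fails to be holomorphic. The assertions follow from Hartogs' theorem and \eqref{E:Nilsson}.
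\end{proof}

Call $(S,a)$ \emph{expanding} if it satisfies the conclusion of Theorem \ref{T:expanding}. In this case let $\mathcal A_S\subset\OO_{M_S}$ be the sum of the generalized eigenspaces of $a$. By the Poincar\'e--Dulac theorem, it is a polynomial algebra in a system of coordinates, and the generalized eigenspaces are the spaces of weighted homogeneous polynomials. They are finite dimensional and invariant under $\h$ and the holonomy. We view elements of $\mathcal A_S$ as germs of first integrals of $\Ft$.

\begin{prop}\label{P:holonomic}
Let $(S,a)$ be expanding, and let $W\subset\mathcal A_S$ be a finite dimensional subspace invariant under $\xi$ and the holonomy. Then Lemma \ref{L:cont} applies to $W$ and the normalization of $S$. The excluded points are those over corners, and at each of them $s$ restricts to a coordinate on the branch.
\end{prop}
\begin{proof}
At a node, first integrals are pull-backs by $\pi$, hence holomorphic. At a corner, let $b$ be a lift of $a$ vanishing on the branch. Its transverse eigenvalues are constant and positive. The Poincar\'e--Dulac theorem with parameters gives coordinates $(s,y)$ such that the branch is $\{y=0\}$, $b(s)=0$, and the generalized eigenfunctions of $b$ are the weighted homogeneous polynomials in $y$ with coefficients holomorphic in $s$.

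Since $[b,Z]\in\OO Z$, the hypersurface $\{Z(s)=0\}$ is $b$-invariant. It is smooth and transverse to the branch at $x$, so it equals $\{s=0\}$. Hence $Z'=sZ/Z(s)$ is holomorphic. It commutes with $b$, because $[b,Z']$ is a multiple of $Z'$ which kills $s$. On the polynomials of a given weight, the equation $Z'f=0$ is thus a linear system in $s$ with a simple pole at $s=0$. Its solutions have moderate growth, and this gives \eqref{E:Nilsson}.
\end{proof}

\subsection{Commutativity of the monodromy}
Fix an expanding pair $(S,a)$ and let $\mu$ be the largest eigenvalue of $a$ on $T_0M_S$. Let $V\subset\mathcal A_S$ be the sum of the generalized eigenspaces with eigenvalues in $(0,\mu]$. It contains a system of coordinates on $M_S$. Let $D$ be the smallest hypersurface attached to $V$ by Proposition \ref{P:holonomic}.

The cone over $D$ is invariant under $\Ft$ and $\h$. Indeed, suppose that a local vector field, tangent to $\Ft$ or representing an element of $\h$, were transverse to it at a general point. A basis of $V$ satisfies a linear differential equation with constant coefficients along this field, so it would extend holomorphically.

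\begin{prop}\label{P:abelian}
The monodromy group of $V$ is abelian. If $\xi$ is formally semisimple on the transversal of every Kupka curve, then this group is diagonalizable.
\end{prop}
\begin{proof}
The group is generated by conjugates of the local monodromies around the components of $D$. Each component meets $S$, necessarily at a corner $x$ where $D=\{s=0\}$. We show that the local monodromy $T$ at $x$ is central. Let $i$ be the index of the branch of $S$, and let $b$ be as in the previous proof.

We first find a second expanding pair at $x$. The cone in $\tor_x$ on which all weights are non-negative has non-empty interior, and $b$ is in the relative interior of the facet $\chi_i=0$. The form $\tr=\sum\chi_j$ is a combination, with positive coefficients, of all the weights defining facets. Since $\tr(Z)=0\ne\chi_i(Z)$, another facet is defined by a weight $\chi_j$ with $\chi_j(Z)\neq0$. No other weight is a multiple of $\chi_j$. A point in the relative interior of this facet thus gives an expanding pair $(S',a')$, where $S'$ has a branch of index $j$. This branch is $b$-invariant and $\chi_j(b)>0$, so it lies in $\{s=0\}$.

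The trace of $D$ on $M_{S'}$ is therefore a smooth hypersurface, invariant under $\h$ and the holonomy of $S'$. It has a reduced equation $y$ which is an eigenfunction of $a'$. To see this, start with any reduced equation $f$, write $a'f=gf$, solve $a'h=g-g(0)$ by integrating along the flow, and put $y=e^{-h}f$. Such a $y$ is unique up to a constant. So $\CC y$ is invariant under the holonomy, and $\xi y=\lambda y$. Here $\lambda\ne0$ by non-degeneracy.

By \eqref{E:Nilsson}, the restriction to $M_{S'}$ of an element of $V$ is a finite sum
\begin{equation}\label{E:expansion}
 \sum y^{e}(\log y)^m g_{e,m},
\end{equation}
with exponents $e$ distinct modulo $\mathbb Z$ and $g_{e,m}$ holomorphic. As $V$ is finite dimensional and $a'$-invariant, descending induction on $m$ shows that $g_{e,m}\in\mathcal A_{S'}$. Apply Proposition \ref{P:holonomic} to $(S',a')$, first with $\CC y$ and then with a finite sum $W'$ of generalized eigenspaces containing all the $g_{e,m}$. Continuation along any loop avoiding a suitable algebraic hypersurface adds a constant to $\log y$ and acts linearly on $W'$. Such loops generate the monodromy of $V$. On the other hand, $T$ adds $2\pi\sqrt{-1}$ to $\log y$ and fixes $W'$ pointwise. The two operations commute.

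Under the second hypothesis, the nilpotent part of $\xi$ on the sums \eqref{E:expansion} is $\lambda\,\partial/\partial(\log y)$, and it vanishes on $V$. So no logarithm occurs, and $T$ is semisimple.
\end{proof}

Let $f_1,\dots,f_m$ be equations of the components of $D$, and let $T_j$ be their monodromies. Write $T_j=\exp(2\pi\sqrt{-1}A_j)$ with $A_j$ a polynomial in $T_j$. A basis $Y$ of $V$ then satisfies
\begin{equation}\label{E:Y}
 Y=P\,f_1^{A_1}\cdots f_m^{A_m},\qquad R(Y)=YE,
\end{equation}
where $E,A_1,\dots,A_m$ commute and $P$ is single valued. By \eqref{E:Nilsson}, $P$ is meromorphic near some point of each component of $D$, hence everywhere. Its entries span a finite dimensional $R$-invariant space, so they are rational.

\subsection{Foliations of higher dimension}\label{S:higher}
Now let $\F$ be any tame foliation, and let $\Lambda\simeq\PP^{q+2}$ be as in Definition \ref{D:tame}. We extend $V$ from $\Lambda$ by a standard argument, compare \cite{CL18}. The zeros of the restriction of $d\Omega$ to the cone over $\Lambda$ have codimension at least two. Choose a line $\ell\subset\Lambda$ which avoids them and is transverse to $D$. Along the cone over $\ell$, the foliation $\Ft$ is regular and transverse to the cone over $\Lambda$. So the elements of $V$ extend as first integrals of $\Ft$, and they keep the form \eqref{E:Nilsson} near $\ell\cap D$.

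By Lemma \ref{L:cont}, $V$ continues to the complement of a hypersurface of $\PP^n$, which meets $\ell$ transversely in $\ell\cap D$. By Zariski's theorem, loops in the cone over $\ell$ generate its monodromy. So the monodromy group is unchanged, and \eqref{E:Y} holds on $\CC^{n+1}$. We still write $D$ for this hypersurface. It is invariant and has the same degree as before. It avoids $S^\circ$, because $\Ft$ is transverse to the cone over $\Lambda$ there.

\subsection{Elementary first integrals (Proof of Theorem \ref{THM:Elementary})}
In the generalized eigenspace of $a$ with smallest positive eigenvalue, choose a common eigenvector $y_0$ of $R$ and the monodromy. By \eqref{E:Y}, it is a product of complex powers of homogeneous polynomials. Its differential at the origin of $M_S$ is non-zero, so $R(y_0)=e_0y_0$ with $e_0\neq0$. The entries of $Y\,y_0^{-E/e_0}$ are first integrals of both $\Ft$ and $R$, hence of $\F$. They have the required form. Together with $y_0$ they determine $Y$, which has rank $q+1$. So $q$ of them are independent.

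Under the second hypothesis of the theorem, $\xi$ is formally conjugate to $g\,\xi_1$, where $\xi_1$ is its diagonal linear part and $g$ is a unit. We may assume $\xi_1(g)=0$, by the usual normalization along the flow of $\xi_1$. Write $d\omega=\rho\vol$ in these coordinates. The condition $\operatorname{div}\xi=1$ reads $g\,(1+\xi_1\log\rho)=1$. Taking components of weight zero for $\xi_1$ gives $g=1$. So $\xi$ is formally semisimple on each transversal. By Proposition \ref{P:abelian}, $V$ has a basis of common eigenvectors of $R$ and the monodromy. Choose coordinates $y_0,\dots,y_q$ on $M_S$ among them, with $R(y_i)=e_iy_i$. Then $\F$ is defined by the closed logarithmic forms $e_0\,dy_i/y_i-e_i\,dy_0/y_0$, $1\le i\le q$. \qed

\subsection{Invariant hypersurfaces and algebraic leaves (Proof of Theorem \ref{THM:Algebraic})}
If $D$ is not empty, it is an invariant hypersurface. It meets the branches of $S$ transversely and only at corners. So $\deg(D)\deg(S)\le c(S)<k\deg(S)$ by \eqref{E:total}, that is, $\deg(D)\le d+q$.

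If $D$ is empty, then $V$ has a basis of non-constant homogeneous polynomials. Choose coordinates on $M_S$ among them. Their degrees are the eigenvalues of the linear part of $k\xi$, so they add up to $k$. Each of them defines an invariant hypersurface of degree at most $k-1=d+q$.

To find a leaf, consider in $M_S$ the common zeros of the generalized eigenfunctions of $a$ with eigenvalues in $(0,\mu)$. In Poincar\'e--Dulac coordinates this is the coordinate subspace of weight $\mu$. The holonomy and $\xi$ act on it linearly, and by commuting operators in view of Proposition \ref{P:abelian}. Let $l$ be a common eigenline, and let $W\subset V$ be the subspace of functions vanishing on $l$. It generates the ideal of $l$, and it is invariant under $\xi$ and the holonomy. By Proposition \ref{P:holonomic} it is invariant under the whole monodromy. So it has a basis $P_W\prod f_j^{A_j|_W}$ with $P_W$ rational. The $f_j$ do not vanish on $S^\circ$. Hence, near a point of $S^\circ$, the saturation of $l$ is the algebraic set $\{P_W=0\}$. It has codimension $q$ and is $\F$-invariant. It is not contained in $\sing(\F)$, because $\xi$ has an isolated zero. It is therefore a piece of the closure of an algebraic leaf. \qed

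\subsection{Non-dicritical foliations of codimension two (Proof of Theorem \ref{THM:Example})}
Let $\mathbb T\subset\PP^n$ be the standard torus. Let $H_i=\{z_i=0\}$, and let $H_i^\circ\subset H_i$ be the open orbit. Choose distinct primitive vectors $u_0,\dots,u_n$ which generate $\mathbb Z^2$ and add up to zero. They define a homomorphism $\psi\colon\mathbb T\to(\CC^*)^2$, whose kernel $\mathbb T'$ is a torus of dimension $n-2\ge2$. Let $B$ be a smooth projective toric surface whose fan contains the rays of the $u_i$, and let $B_i$ be the corresponding curves. Then $\psi$ extends to a submersion $\mathbb T\cup\bigcup H_i^\circ\to B$. Its fibers are orbits of $\mathbb T'$, and it pulls back $B_i$ to $H_i^\circ$.

Let $\G$ be a very general foliation on $B$ whose cotangent bundle $K_\G$ is a large power of an ample bundle. Then $H^1(B,K_\G)=0$, the singularities of $\G$ are reduced, and $\G$ has no invariant algebraic curve \cite{CP}. Choose $\lambda_0,\dots,\lambda_n\in\CC$ whose only linear relation over $\mathbb Q$ is $\sum\lambda_i=0$. Let $g_i$ denote a local equation of $B_i$. The restrictions of the local forms $\sum\lambda_i\,dg_i/g_i$ to $\G$ differ by holomorphic sections of $K_\G$. Since $H^1(B,K_\G)=0$, there is a rational section $\alpha$ of $K_\G$ which differs from each of them by a holomorphic section. Then
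\[
 \theta=\sum\lambda_i\frac{dz_i}{z_i}-\psi^*\alpha
\]
is a closed $1$-form along the leaves of $\psi^*\G$. Let $\F\subset\psi^*\G$ be its kernel, a foliation of codimension two. Over a regular point of $\G$, the form $\theta$ is the restriction of
\begin{equation}\label{E:theta}
 \sum\lambda_i\,d\log\frac{z_i}{\psi^*g_i}+\psi^*(\text{holomorphic $1$-form}).
\end{equation}
This form is holomorphic on $\mathbb T\cup\bigcup H_i^\circ$ and non-zero on the fibers of $\psi$. So $\F$ is regular at the points of this set which lie over regular points of $\G$, and there $d\psi$ maps $T_\F$ onto $T_\G$. As $B_i$ is not $\G$-invariant, $H_i$ is not $\F$-invariant.

The kernel of $\sum\lambda_idz_i/z_i$ in the Lie algebra of $\mathbb T'$ is tangent to $\F$, and it generates a Zariski dense subgroup of $\mathbb T'$. An invariant hypersurface meeting $\mathbb T$ would thus be the preimage of a $\G$-invariant curve. So $\F$ has no invariant algebraic hypersurface. Likewise, an algebraic curve which meets $\mathbb T$ and is tangent to $\F$ would lie in a fiber of $\psi$, and $\sum\lambda_idz_i/z_i$ would vanish on it. Taking residues, all the ratios $z_i/z_j$ would be constant on it, which is absurd.

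It remains to show that a non-invariant divisor $E$ over $\PP^n$ does not have its center in $\sing(\F)$. Let $w$ be its valuation. Suppose that the restriction of $w$ to $\CC(B)$ is centered at a closed point. Then $E$ dominates an exceptional divisor over $B$. The latter is invariant, because the singularities of $\G$ are reduced. So $E$ is invariant under $\psi^*\G$, hence under $\F$, a contradiction.

The center of $w$ on $B$ is therefore $B$ itself or a curve, and \eqref{E:theta} holds at its general point. The form \eqref{E:theta} is logarithmic along $E$ and annihilates $T_\F$. Since $E$ is not invariant, its residue $\sum\lambda_i\bigl(w(z_i/z_0)-w(\psi^*g_i)\bigr)$ vanishes. Hence $w(z_i/z_0)-w(\psi^*g_i)$ does not depend on $i$. The numbers $w(\psi^*g_i)$ are non-negative, and at most one of them is non-zero. So the general point of the center of $E$ lies in $\mathbb T\cup\bigcup H_i^\circ$, over a regular point of $\G$. We have seen that $\F$ is regular there. \qed

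\end{document}
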